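\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\COST}{\mathrm{COST}}
\newcommand{\APT}{\mathsf{APT}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\tp}{\intercal}
\newcommand{\vmax}{v_{\max}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A Simpler Analysis of Spectral Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Macgregor and Sun proved that, on a graph with $k$ clusters of almost-balanced size, spectral clustering misclassifies an $O(1/\Upsilon(k))$ fraction of the volume once the gap $\Upsilon(k)$ exceeds a constant independent of $k$. We give a self-contained proof of this theorem in about a page. It consists of a trace inequality, a triangle inequality, and the remark that two disjoint sets cannot both contain more than half of a cluster. The proof lowers the constant from $2176$ to $16$, and uses no lower bound on the gap or on the sizes of the clusters. With one more lemma, it also gives their guarantee for spectral clustering with fewer than $k$ eigenvectors.
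\end{abstract}

\section{Introduction}

Spectral clustering is a standard method for dividing a graph $G=(V,E)$ into $k$ clusters. It represents each vertex by its entries in the bottom $k$ eigenvectors of the normalised Laplacian, and groups the resulting points with $k$-means. Its accuracy is commonly expressed through the gap $\Upsilon(k)=\lambda_{k+1}/\rho(k)$, which compares the $(k+1)$-st smallest eigenvalue with the conductance of the best $k$-way partition. Earlier analyses of the algorithm required this gap to grow with $k$. Macgregor and Sun~\cite{MS22} showed that a constant gap is enough when the clusters have comparable volumes.

This work gives short proofs of their two performance guarantees. The first is their main theorem. The original argument introduces an approximate centre for each optimal cluster, estimates the lengths of these centres and the angles and distances between them, and assigns each output cluster to its nearest centre. The assignment need not be a bijection, so it is repaired iteratively, with four cases at each step. Our proof has no approximate centres, no separation estimates and no repair. We first show that the output has small $k$-means cost on the \emph{ideal} embedding, which is formed by the indicator vectors of the optimal clusters. This cost is an explicit function of the overlaps between the two partitions, and a bijection can be read off from it directly.

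Secondly, we consider their guarantee for embeddings with fewer than $k$ eigenvectors. The $k$-means cost is monotone in the pairwise distances between the points, and this reduces the second guarantee to the lemmas proved for the first.

\paragraph{Related work.}
The study of spectral clustering through $\Upsilon(k)$ was begun by Peng, Sun and Zanetti~\cite{PSZ17}, and continued by Kolev and Mehlhorn~\cite{KM16} and by Mizutani~\cite{Miz21}, whose analysis needs a gap of order $k$. The short and widely used $k$-means lemma of Lei and Rinaldo~\cite[Lemma~5.3]{LR15} yields a bijection when the error is smaller than every cluster, which here again calls for a gap of order $k$. Tyler and Zanetti~\cite{TZ25} generalise the structure theorem, and combine it with a $k$-means lemma that has a smallness condition of the same kind. Li et al.~\cite{LLQ26} adapt the analysis of \cite{MS22} to degree-corrected algorithms. They state their bound in terms of the largest cluster volume, as we do, and they retain the nearest-centre assignment and its four-case repair. Sinop~\cite{Sin16} obtains guarantees under a constant gap for a different rounding algorithm.

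Most of our ingredients are known. Writing the $k$-means cost with projections goes back to Zha et al.~\cite{ZHD01} and, with degree weights, to Bach and Jordan~\cite{BJ03}. Triangle inequalities like the one in Lemma~\ref{lem:transfer} appear in, e.g., \cite{BKG15,LR15}. The route from the cost to the $\chi^2$ distance between partitions, and from there to the misclassification error, is due to Meil\u{a}~\cite{Mei06,Mei12}. Her comparison of the last two quantities is local: it applies when the $\chi^2$ distance is small, whereas in our setting that distance may be proportional to $k$. The closest precedent we know for our matching step is by Even, Giraud and Verzelen~\cite[Lemma~9]{EGV24}, who bound the error by a size-weighted variant of this distance. They take majorities within the output clusters, and construct the bijection in a separate lemma. Our contribution is the direct matching argument of Lemma~\ref{lem:match}, and the observation that, together with these standard tools, it gives both guarantees of \cite{MS22}. No cited result is used in the proofs.

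\section{Preliminaries}

Let $G=(V,E,w)$ be an undirected graph on $n$ vertices with non-negative edge weights, adjacency matrix $W$, and positive degrees $d(u)=\sum_v W_{uv}$. For $T\subseteq V$ we write $\chi_T$ for its indicator vector and $\vol(T)\triangleq\sum_{u\in T}d(u)$ for its volume. If $T\ne\emptyset$, its \emph{conductance} is $\Phi(T)\triangleq w(T,V\setminus T)/\vol(T)$, where $w(T,V\setminus T)$ is the total weight of the edges leaving $T$.

With $D$ the diagonal matrix of degrees, the \emph{normalised Laplacian} is $\calN\triangleq I-D^{-1/2}WD^{-1/2}$. It has eigenvalues $0=\lambda_1\le\dots\le\lambda_n$ and corresponding orthonormal eigenvectors $f_1,\dots,f_n$. For $k<n$ with $\lambda_{k+1}>0$, let
\[
\rho(k)\triangleq\min_{S_1,\dots,S_k}\ \max_{1\le i\le k}\Phi(S_i),
\qquad
\Upsilon(k)\triangleq\frac{\lambda_{k+1}}{\rho(k)},
\]
where the minimum is over partitions of $V$ into $k$ non-empty sets, and $1/\Upsilon(k)=0$ if $\rho(k)=0$. Throughout, $\calS=\{S_i\}_{i=1}^k$ is a fixed partition attaining $\rho(k)$. We call its parts the \emph{clusters} of $G$, and set $\vmax\triangleq\max_i\vol(S_i)$. Other partitions may have empty parts.

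We write $\norm{\cdot}$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. Recall that multiplying a matrix, on either side, by a matrix of operator norm at most $1$ does not increase its Frobenius norm.

\section{Encoding the Partitions into Projections}\label{sec:structure}

For non-empty $T\subseteq V$ let $g_T\triangleq D^{1/2}\chi_T/\sqrt{\vol(T)}$, and let $g_\emptyset\triangleq0$. For non-empty $T$ and $T'$, the definitions give
\begin{equation}\label{eq:g}
\langle g_T,g_{T'}\rangle=\frac{\vol(T\cap T')}{\sqrt{\vol(T)\,\vol(T')}},
\qquad
g_T^\tp\calN g_T=\frac{\chi_T^\tp(D-W)\chi_T}{\vol(T)}=\Phi(T).
\end{equation}
Hence, for a partition $\calA=\{A_i\}_{i=1}^k$, the non-zero vectors $g_{A_i}$ are orthonormal, and $P_\calA\triangleq\sum_i g_{A_i}g_{A_i}^\tp$ is the orthogonal projection onto their span.

We regard a matrix $X\in\R^{n\times\ell}$ as an embedding of $V$, which sends $u$ to the point $X(u)\in\R^\ell$ obtained by dividing row $u$ of $X$ by $\sqrt{d(u)}$. The $k$-means cost of $\calA$ on this embedding is
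\[
\COST_X(\calA)\triangleq\min_{c_1,\dots,c_k\in\R^\ell}\ \sum_{i=1}^k\sum_{u\in A_i}d(u)\norm{X(u)-c_i}^2 .
\]
The sum equals $\norm{X-C}^2$, where row $u$ of $C$ is $\sqrt{d(u)}\,c_i^\tp$ for $u\in A_i$. As the $c_i$ vary, $C$ runs over all matrices with columns in the range of $P_\calA$. Therefore,
\begin{equation}\label{eq:cost}
\COST_X(\calA)=\min_{C\,:\,P_\calA C=C}\norm{X-C}^2=\norm{(I-P_\calA)X}^2 .
\end{equation}

The only spectral fact we need is the structure theorem of \cite{PSZ17,MS22} (see also \cite{TZ25}), whose proof takes two lines in matrix form.

\begin{theorem}[The Structure Theorem in Matrix Form]\label{thm:structure}
Suppose that $\lambda_{\ell+1}>0$, and let $F=(f_1,\dots,f_\ell)\in\R^{n\times\ell}$. Then every $Y\in\R^{n\times\ell}$ with orthonormal columns satisfies
\[
\norm{F-YY^\tp F}^2=\norm{Y-FF^\tp Y}^2\le\frac{\tr(Y^\tp\calN Y)}{\lambda_{\ell+1}} .
\]
\end{theorem}

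\begin{proof}
By Pythagoras' theorem, both squared norms equal $\ell-\norm{F^\tp Y}^2$. Since $\calN\succeq\lambda_{\ell+1}(I-FF^\tp)$, we have $\tr(Y^\tp\calN Y)\ge\lambda_{\ell+1}\tr\left(Y^\tp(I-FF^\tp)Y\right)=\lambda_{\ell+1}\norm{Y-FF^\tp Y}^2$.
\end{proof}

\section{Simpler Analysis of Spectral Clustering}\label{sec:analysis}

In this section we prove the main theorem. \emph{Spectral clustering with $\ell$ eigenvectors} proceeds as follows, and the classical algorithm is the case $\ell=k$:
\begin{enumerate}
\item form $F=(f_1,\dots,f_\ell)$, and map each vertex $u$ to $F(u)=(f_1(u),\dots,f_\ell(u))^\tp/\sqrt{d(u)}$;
\item run a $k$-means algorithm with approximation ratio $\APT$ for the objective $\COST_F$;
\item return the resulting partition $\calA=\{A_i\}_{i=1}^k$.
\end{enumerate}
The objective is weighted by the degrees, as in the analysis of \cite{MS22}. All we use about the second step is that $\COST_F(\calA)\le\APT\cdot\COST_F(\calS)$.

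\begin{definition}[\cite{MS22}]
The clusters are \emph{almost balanced} if each $\vol(S_i)$ lies between $\vol(V)/(2k)$ and $2\,\vol(V)/k$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\lambda_{k+1}>0$, and let $\{A_i\}_{i=1}^k$ be returned by spectral clustering with $k$ eigenvectors. After a suitable renumbering of the $A_i$,
\[
\sum_{i=1}^k\vol(A_i\triangle S_i)\le 8\,(1+\APT)\,\frac{k\cdot\vmax}{\Upsilon(k)} .
\]
In particular, if the clusters are almost balanced, then
\[
\sum_{i=1}^k\vol(A_i\triangle S_i)\le 16\,(1+\APT)\,\frac{\vol(V)}{\Upsilon(k)} .
\]
\end{theorem}

The main theorem of Macgregor and Sun~\cite[Theorem~2]{MS22} is the second inequality with $2176$ in place of $16$, under the additional hypothesis $\Upsilon(k)\ge2176\,(1+\APT)$. It is therefore implied by Theorem~\ref{thm:main}. Notice also that only the upper half of the balance condition plays a role, so some clusters may be arbitrarily small.

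\subsection{Properties of the Output Partition}

The algorithm sees only the embedding $F$. We show that its output is also good for any embedding $Y$ that has orthonormal columns, is constant on each cluster, and has small Laplacian energy.

\begin{lemma}\label{lem:transfer}
Suppose that $\lambda_{\ell+1}>0$, and let $\calA$ be returned by spectral clustering with $\ell$ eigenvectors. If $Y\in\R^{n\times\ell}$ has orthonormal columns and $P_\calS Y=Y$, then
\[
\COST_Y(\calA)\le2\,(1+\APT)\,\frac{\tr(Y^\tp\calN Y)}{\lambda_{\ell+1}} .
\]
\end{lemma}

\begin{proof}
Let $\eta=\tr(Y^\tp\calN Y)/\lambda_{\ell+1}$. Taking $C=YY^\tp F$ in \eqref{eq:cost}, Theorem~\ref{thm:structure} gives $\COST_F(\calS)\le\eta$, and so $\norm{(I-P_\calA)F}^2=\COST_F(\calA)\le\APT\cdot\eta$. Both $F^\tp Y$ and $I-P_\calA$ have operator norm at most $1$. Hence, by the triangle inequality and Theorem~\ref{thm:structure},
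\[
\norm{(I-P_\calA)Y}\le\norm{(I-P_\calA)F\cdot F^\tp Y}+\norm{(I-P_\calA)(Y-FF^\tp Y)}\le\sqrt{\APT\cdot\eta}+\sqrt{\eta}.
\]
Squaring, and using $(a+b)^2\le2(a^2+b^2)$, proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We define the \emph{ideal embedding} by
\[
Z\triangleq(g_{S_1},\dots,g_{S_k})\in\R^{n\times k}.
\]
It has orthonormal columns, and $P_\calS Z=Z$. The next lemma shows that any partition with small cost on $Z$ is close to $\calS$.

\begin{lemma}\label{lem:match}
For every partition $\calA=\{A_i\}_{i=1}^k$ of $V$ there is a permutation $\pi$ of $\{1,\dots,k\}$ such that
\[
\sum_{i=1}^k\vol\left(A_i\triangle S_{\pi(i)}\right)\le4\,\vmax\cdot\COST_Z(\calA).
\]
\end{lemma}

\begin{proof}
Let $b_i\triangleq\max_j\vol(A_i\cap S_j)/\vol(S_j)$ be the largest fraction of a cluster that $A_i$ contains. If $A_i\neq\emptyset$, then by \eqref{eq:g}
\[
\sum_{j=1}^k\langle g_{A_i},g_{S_j}\rangle^2=\sum_{j=1}^k\frac{\vol(A_i\cap S_j)}{\vol(A_i)}\cdot\frac{\vol(A_i\cap S_j)}{\vol(S_j)}\le b_i ,
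\]
because the first factors sum to $1$. If $A_i=\emptyset$, the left-hand side and $b_i$ are both $0$. Thus, by \eqref{eq:cost},
\begin{equation}\label{eq:deficit}
\COST_Z(\calA)=k-\norm{P_\calA Z}^2=k-\sum_{i,j}\langle g_{A_i},g_{S_j}\rangle^2\ge\sum_{i=1}^k(1-b_i).
\end{equation}

Whenever $b_i>1/2$, let $\pi(i)$ be an index $j$ attaining $b_i$. These indices are distinct, since two disjoint sets cannot both contain more than half of $S_j$. Extend $\pi$ to a permutation arbitrarily. Then, for every $i$,
\begin{equation}\label{eq:missed}
\frac{\vol\left(S_{\pi(i)}\setminus A_i\right)}{\vol\left(S_{\pi(i)}\right)}\le2\,(1-b_i):
\end{equation}
if $b_i>1/2$ the left-hand side equals $1-b_i$, and otherwise the right-hand side is at least $1$. Finally, the sums $\sum_i\vol(A_i\setminus S_{\pi(i)})$ and $\sum_i\vol(S_{\pi(i)}\setminus A_i)$ both equal $\vol(V)-\sum_i\vol(A_i\cap S_{\pi(i)})$. By \eqref{eq:missed} and \eqref{eq:deficit},
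\[
\sum_{i=1}^k\vol\left(A_i\triangle S_{\pi(i)}\right)=2\sum_{i=1}^k\vol\left(S_{\pi(i)}\setminus A_i\right)\le4\,\vmax\sum_{i=1}^k(1-b_i)\le4\,\vmax\cdot\COST_Z(\calA).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:g}, we have $\tr(Z^\tp\calN Z)=\sum_i\Phi(S_i)\le k\rho(k)$. Lemma~\ref{lem:transfer} with $Y=Z$ therefore gives $\COST_Z(\calA)\le2(1+\APT)\,k/\Upsilon(k)$, and Lemma~\ref{lem:match} gives the first inequality. The second follows from $k\cdot\vmax\le2\,\vol(V)$.
\end{proof}

We remark on why no repair step is needed. Under a constant gap the bound on $\COST_Z(\calA)$, which is the $\chi^2$ distance between the two partitions, is proportional to $k$. It thus leaves room for some clusters to be lost altogether, and for several output sets to lie mostly inside the same cluster. We ask instead which cluster lies mostly inside each output set, and this never produces a collision. An output set with no such cluster already contributes at least $1/2$ to \eqref{eq:deficit}, which pays for matching it arbitrarily.

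\section{Beyond $k$ Eigenvectors}\label{sec:beyond}

We now derive the second guarantee of \cite{MS22}, in which only $\ell\le k$ eigenvectors are used.

\subsection{Meta-Graphs and Their Embeddings}

The \emph{meta-graph} $M$ has vertex set $\{1,\dots,k\}$, and the $(i,j)$ entry of its adjacency matrix is $\chi_{S_i}^\tp W\chi_{S_j}$. Vertex $i$ has degree $\vol(S_i)$, so the normalised Laplacian of $M$ is $\calN_M=Z^\tp\calN Z$. Let $\gamma_1\le\dots\le\gamma_k$ be its eigenvalues, and let the columns of $\Gamma\in\R^{k\times\ell}$ be orthonormal eigenvectors for $\gamma_1,\dots,\gamma_\ell$. We write $x_1,\dots,x_k\in\R^\ell$ for the rows of $\Gamma$ and, when $\lambda_{\ell+1}>0$, we set
\[
\Psi(\ell)\triangleq\frac{\gamma_1+\dots+\gamma_\ell}{\lambda_{\ell+1}} .
\]

\begin{definition}[\cite{MS22}]
For $\theta>0$, the meta-graph is \emph{$(\theta,\ell)$-distinguishable} if $\norm{x_i}^2\ge\theta$ for all $i$, and $\big\|x_i/\|x_i\|-x_j/\|x_j\|\big\|^2\ge\theta$ for all $i\ne j$.
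\end{definition}

The rows of $\Gamma$ have length at most $1$, so this forces $\theta\le1$. The next lemma compares the $\ell$-dimensional embedding $Z\Gamma$ with the ideal one.

\begin{lemma}\label{lem:compare}
Let $M$ be $(\theta,\ell)$-distinguishable, and let $Y=Z\Gamma$. Then $\COST_Y(\calA)\ge(\theta^2/2)\cdot\COST_Z(\calA)$ for every partition $\calA$.
\end{lemma}

\begin{proof}
The variance of a random point is half the expected squared distance between two independent copies of it. Hence, for any embedding $X$,
\[
\COST_X(\calA)=\sum_{i\,:\,A_i\ne\emptyset}\frac{1}{2\,\vol(A_i)}\sum_{u,v\in A_i}d(u)\,d(v)\norm{X(u)-X(v)}^2,
\]
and it suffices to compare the distances in the two embeddings. For $u\in S_i$ we have $Y(u)=x_i/\sqrt{\vol(S_i)}$ and $Z(u)=e_i/\sqrt{\vol(S_i)}$, where $e_i$ is the $i$-th standard basis vector. Both distances vanish within a cluster. For $u\in S_i$ and $v\in S_j$ with $i\ne j$, let $a=\norm{Y(u)}$ and $b=\norm{Y(v)}$. Then
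\begin{align*}
\norm{Y(u)-Y(v)}^2&=(a-b)^2+ab\norm{\frac{x_i}{\norm{x_i}}-\frac{x_j}{\norm{x_j}}}^2
\ge\frac{\theta}{2}(a-b)^2+\theta ab=\frac{\theta}{2}\left(a^2+b^2\right)\\
&\ge\frac{\theta^2}{2}\left(\frac{1}{\vol(S_i)}+\frac{1}{\vol(S_j)}\right)=\frac{\theta^2}{2}\norm{Z(u)-Z(v)}^2.\qedhere
\end{align*}
\end{proof}

\subsection{The Guarantee with $\ell$ Eigenvectors}

Inserting Lemma~\ref{lem:compare} between the two lemmas of Section~\ref{sec:analysis} gives the result.

\begin{theorem}\label{thm:meta}
Suppose that $\lambda_{\ell+1}>0$ and that the meta-graph is $(\theta,\ell)$-distinguishable. Let $\{A_i\}_{i=1}^k$ be returned by spectral clustering with $\ell$ eigenvectors. After a suitable renumbering of the $A_i$,
\[
\sum_{i=1}^k\vol(A_i\triangle S_i)\le16\,(1+\APT)\,\frac{\Psi(\ell)\cdot\vmax}{\theta^2}.
\]
If the clusters are almost balanced, this is at most $32\,(1+\APT)\,\Psi(\ell)\,\vol(V)/(k\theta^2)$.
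\end{theorem}

\begin{proof}
The matrix $Y=Z\Gamma$ has orthonormal columns and satisfies $P_\calS Y=Y$. Moreover, $\tr(Y^\tp\calN Y)=\tr(\Gamma^\tp\calN_M\Gamma)=\gamma_1+\dots+\gamma_\ell$. By Lemmas~\ref{lem:compare} and~\ref{lem:transfer},
\[
\COST_Z(\calA)\le\frac{2}{\theta^2}\,\COST_Y(\calA)\le\frac{4\,(1+\APT)\,\Psi(\ell)}{\theta^2},
\]
and Lemma~\ref{lem:match} completes the proof.
\end{proof}

This implies \cite[Theorem~4]{MS22}, which has $2176$ in place of $32$ and also assumes that $\Psi(\ell)\le\theta^3/(2176\,(1+\APT))$.

\section{Future Work}

Macgregor and Sun ask whether the balance condition can be dropped under a constant gap. Theorem~\ref{thm:main} drops its lower half. The upper half enters only in the last line of the proof of Lemma~\ref{lem:match}, where each $\vol(S_j)$ is bounded by $\vmax$, and we leave open what happens when a few clusters are much larger than the rest. Sinop's algorithm~\cite{Sin16} needs no condition on the sizes, and it would be interesting to know whether the same is true of spectral clustering with exact or locally optimal $k$-means.

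\end{document}
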